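\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{A sharp singular value inequality for anticommutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive contraction $d$ and $0<\alpha\leq 1$, we find, up to absolute constants, the best bound for each singular value of $xd^{1+\alpha}$ in terms of the singular values of $dx+xd$. It implies Ricard's $L_p$-inequality for anticommutators and gives the order of its best constant. We also find the order of the Lipschitz constant of the noncommutative Mazur map from $L_p$ to $L_q$ for $p/2\leq q<p\leq 1$. It stays bounded as $q\to p$ if and only if $p>1/2$.
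\end{abstract}
\maketitle

\section{Introduction}

We study how well the product $xd$ can be recovered from the anticommutator $dx+xd$ when $d$ is a positive operator. Our references for noncommutative $L_p$-spaces and for the generalized singular values $\mu_t(x)$ are \cite{PX,FK}.

The map $dx+xd\mapsto xd$ is a smooth version of the triangular truncation. It is bounded on $L_p$ for $1<p<\infty$ (see \cite{JP}) but not for $p\leq 1$. In that range, Pisier and Ricard \cite{PR} found a substitute of H\"older type on their way to the Khintchine inequalities. Ricard \cite{R3} then showed that an extra power of $d$ restores a linear estimate: for $\alpha>0$,
\begin{equation}\label{ricard}
\|xd^{1+\alpha}\|_q\leq C_{\alpha,q}\|d\|_s^\alpha\|dx+xd\|_p,\qquad \frac1p=\frac1s+\frac1r,\quad \frac1q=\frac1p+\frac\alpha s,
\end{equation}
where $d\in L_s^+$ and $x\in L_r$. He deduced that $\|xd\|_p\leq C_{\eps,p}\|dx+xd\|_p^{1-\eps}$ for $0<\eps<1$ when $\|d\|_s\|x\|_r\leq 1$. He also deduced that the Mazur map $M_{p,q}(x)=x|x|^{p/q-1}$ is Lipschitz on balls for all $q<p$, which completed \cite{R,R2}. His proof rests on complex uniform convexity and does not identify the size of the constants. We know of no later improvement of \eqref{ricard}. The recent theorem of Huang and Sukochev \cite{HS} on divided differences of general $C^1$ functions does not reach these exponents when $p<1$; it shows that they are out of reach in that generality.

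We replace \eqref{ricard} by a pointwise inequality with an absolute constant $K$,
$$\mu_{Kt}(xd^{1+\alpha})\leq K\,\mu_t(d)^\alpha\;\cS_\alpha[\mu(dx+xd)](t).$$
Here $\cS_\alpha$ is an explicit nonlinear deformation of the Calder\'on operator, and we prove that it is optimal for $0<\alpha\leq1$. The right-hand side is finite as soon as $\log^2(1+\mu(dx+xd))$ is integrable near $0$. It follows that \eqref{ricard} extends to all symmetric quasi-Banach spaces. It also follows that, for $0<\alpha,p\leq 1$, the best constant in \eqref{ricard} and the Lipschitz constant of $M_{p,p/(1+\alpha)}$ on the unit ball are respectively
$$\Big(\frac{c}{p^2}\sum_{1\leq k\leq 1/\alpha}k^{-p}\Big)^{1/p}\qquad\text{and}\qquad \Big(\frac{c'}{p^2}\sum_{1\leq k\leq 1/\alpha}k^{-2p}\Big)^{1/p},$$
where $c$ and $c'$ stay between two positive absolute constants. Thus for $p\leq 1/2$ the Mazur maps are not uniformly Lipschitz as $q\to p$, in contrast with the commutative case. Finally, the loss of $\eps$ in the estimate of $\|xd\|_p$ is reduced to a logarithmic factor of optimal order.

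The closest sharp results concern the triangular truncation without a weight. Sukochev, Tulenov and Zanin \cite{STZ} showed that its singular values are governed by the Calder\'on operator. This operator is the formal limit of $\cS_\alpha$ as $\alpha\to0$, and it is unbounded on $L_p$ for $p\leq 1$. Aleksandrov and Peller \cite{AP} found the order of the norm of the $n\times n$ truncation on the Schatten $p$-class for $p<1$, namely $n^{1/p-1}$ for fixed $p$. By our result, the weight $d^\alpha$ has the same effect as restricting the dimension to $1/\alpha$.

Our method is approximation by operators of small rank. Its algebraic part comes from the ADI method for Sylvester equations, see \cite{BT}. The idea of using a different degree of approximation for each singular value of the right-hand side is that of Townsend and Wilber \cite{TW}. Their bounds need separated spectra, which here would mean a lower bound on $d$. We avoid this by placing zeros in geometric progression, as Newman \cite{N} did, and by estimating the error in weak $L_1$.

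Below, $C$ denotes an absolute constant whose value can change at each occurrence. Any dependence on parameters is shown by subscripts.

\section{Inequalities}
\subsection{Main result}

We work in a von Neumann algebra $\M$ with a normal semifinite faithful trace $\tau$, and $L_0$ is the algebra of $\tau$-measurable operators. For $0<\alpha\leq 1$ and $v\geq 0$, put
$$\Phi_\alpha(v)=\frac1\alpha\log^2\big(1+\sqrt{\alpha v}\big).$$
For a nonincreasing $f:(0,\infty)\to[0,\infty)$, set $\cS_\alpha f=H_\alpha f+Q_\alpha f$, where
$$H_\alpha f(t)=\inf\Big\{\lambda>0\;;\;\int_0^t\Phi_\alpha\Big(\frac{f(u)}\lambda\Big)du\leq t\Big\},\qquad Q_\alpha f(t)=\int_t^{t/\alpha}f(u)\frac{du}u$$
and $\inf\emptyset=\infty$. For $\alpha>1$ we let $\cS_\alpha=\cS_1$.

\begin{thm}\label{main}
There is an absolute constant $K$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For all $\alpha>0$, $d\in L_0^+$, $x\in L_0$ and $t>0$,
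$$\mu_{Kt}(xd^{1+\alpha})\leq K\,\mu_t(d)^\alpha\;\cS_\alpha[\mu(dx+xd)](t).$$
\item For all $0<\alpha\leq1$, all nonincreasing $f\geq 0$ and all $t>0$,
$$\cS_\alpha f(t)\leq K\sup\mu_{t/K}(xd^{1+\alpha}).$$
The supremum runs over all finite dimensional $(\M,\tau)$ and all $x,d\in\M$ such that $0\leq d\leq 1$ and $\mu(dx+xd)\leq f$.
\end{enumerate}
\end{thm}

We prove (i) here and (ii) in the next subsection. Write $\nu_\lambda(x)=\tau(1_{(\lambda,\infty)}(|x|))$ and $\rank x=\nu_0(x)$. We use the standard properties of singular values from \cite{FK}. In particular, $\mu_t(x)\leq\lambda$ is equivalent to $\nu_\lambda(x)\leq t$, and
$$\mu_{t+u}(x+y)\leq\mu_t(x)+\mu_u(y),\qquad \nu_\lambda(x+y)\leq\nu_\lambda(x)+\rank y.$$
Moreover, each $\mu_t$ is lower semicontinuous for convergence in measure.

Unless stated otherwise, $0<\alpha\leq 1$. The function $\log(1+u)/u$ is decreasing and at most $(1+u)^{-1/2}$. Hence
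\begin{equation}\label{phi}
\Phi_1(v)\leq\Phi_\alpha(v)\leq\frac v{1+\sqrt{\alpha v}},\qquad\text{and}\qquad v\leq 3\Phi_\alpha(v)\ \text{ if }\alpha v\leq e.
\end{equation}
As $\Phi_1(3)>1$, we get
\begin{equation}\label{hardy}
\frac13f(t)\leq H_\alpha f(t)\leq\frac1t\int_0^tf.
\end{equation}

Call $y\in\M$ \emph{simple} if $|y|$ has a finite spectrum. Let $\D$ be the set of positive elements whose spectrum is a finite subset of $(0,1]$. In the next three lemmas we fix $d\in\D$, with spectral decomposition $\sum_i d_ip_i$, and put
$$T(y)=\sum_{i,j}\frac{d_j}{d_i+d_j}\,p_iyp_j,\qquad T_\alpha(y)=T(y)d^\alpha.$$
Then $T_\alpha(dx+xd)=xd^{1+\alpha}$, and both maps are selfadjoint contractions on $L_2$.

The first lemma is a form of the weak type inequality for triangular truncations \cite{DDPS}. We adapt the usual resolvent argument, see for instance \cite{Ran}.

\begin{lemma}\label{weak}
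For $y\in L_1\cap\M$ we have $\mu_t(Ty)\leq16\|y\|_1/t$. If $y\geq0$, one can replace $16$ by $2$.
\end{lemma}

\begin{proof}
Let $y\geq 0$ and $z=Ty$. Then $z+z^*=y$, and $z=xd$ with $x=\int_0^\infty e^{-ud}ye^{-ud}du\geq0$. So $z$ is similar in $\M$ to the positive element $d^{1/2}xd^{1/2}$, whose trace is $\|y\|_1/2$. For $\lambda>0$, the element $h=z(\lambda+z)^{-1}$ is therefore well defined, and $0\leq\tau(h)\leq\|y\|_1/(2\lambda)$. Also
$$\operatorname{Re}h=(\lambda+z^*)^{-1}\Big(\frac\lambda2y+z^*z\Big)(\lambda+z)^{-1}\geq h^*h.$$
Thus $h=h_1+h_2$ with $\|h_1\|_\infty\leq 1/2$ and $\rank h_2\leq4\|h\|_2^2\leq2\|y\|_1/\lambda$. From $z=h(\lambda+z)$ we get
$$z=\lambda(1-h_1)^{-1}h_1+(1-h_1)^{-1}h_2(\lambda+z).$$
The first term has norm at most $\lambda$, so $\nu_\lambda(z)\leq2\|y\|_1/\lambda$. In general, write $y=\sum_{k=0}^3i^ky_k$ with $y_k\geq0$ and $\sum_k\|y_k\|_1\leq2\|y\|_1$. This gives $\mu_{4t}(Ty)\leq4\|y\|_1/t$.
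\end{proof}

The next lemma is the main step. It handles the large singular values.

\begin{lemma}\label{head}
If $y$ is simple and $\lambda>0$, then $\nu_\lambda(T_\alpha y)\leq C\,\tau\big(\Phi_\alpha(|y|/\lambda)\big)$.
\end{lemma}

\begin{proof}
Consider Blaschke products $B(a)=\prod_{k=1}^n\frac{a-\zeta_k}{a+\zeta_k}$ with $\zeta_k>0$ and degree $n\geq0$. They satisfy $|B|\leq1$ on $[0,1]$. We claim that for each $v>0$ there is one such that
\begin{equation}\label{blaschke}
\deg B+v\sup_{0\leq b\leq 1}b^\alpha|B(b)|\leq28\,\Phi_\alpha(v).
\end{equation}
If $\alpha v\leq e$, take $B=1$ and use \eqref{phi}. Otherwise let $\omega=\log(\alpha v)>1$. Take the zeros $e^{-k}$, $0\leq k\leq\lceil\omega/\alpha\rceil$, each with multiplicity $\lceil\omega\rceil$. The degree is at most $6\omega^2/\alpha$. If $b\leq e^{-\omega/\alpha}$, then $b^\alpha\leq e^{-\omega}$. If $e^{-\omega/\alpha}<b\leq1$, one of these $k$ satisfies $|k+\log b|\leq1/2$, so $|B(b)|\leq(\tanh\frac14)^\omega\leq e^{-\omega}$. The left-hand side of \eqref{blaschke} is thus at most $7\omega^2/\alpha$. Since $\omega\leq2\log(1+\sqrt{\alpha v})$, the claim follows.

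Next, a telescoping sum gives
$$\frac{1-B(a)B(b)}{a+b}=\sum_{k=1}^ng_k(a)g_k(b),\qquad g_k(a)=\frac{\sqrt{2\zeta_k}}{a+\zeta_k}\prod_{l<k}\frac{a-\zeta_l}{a+\zeta_l}.$$
Hence, for $V\in\M$,
\begin{equation}\label{adi}
T_\alpha(V)=\sum_{k=1}^ng_k(d)Vg_k(d)d^{1+\alpha}+T\big(B(d)VB(d)d^\alpha\big),
\end{equation}
and the sum has rank at most $n\rank V$.

We may assume $\rank y<\infty$. The polar decomposition gives a finite sum $y=\sum_jc_jV_j$, where $c_j>0$, the $V_j$ are partial isometries, and
$$\tau\big(\Phi_\alpha(|y|/\lambda)\big)=\sum_j\Phi_\alpha(c_j/\lambda)\rank V_j.$$
Apply \eqref{adi} to $V_j$, with the product given by \eqref{blaschke} for $v=c_j/\lambda$. Summing over $j$, we obtain
$$T_\alpha y=R+T(w),\qquad \rank R+\|w\|_1/\lambda\leq28\,\tau\big(\Phi_\alpha(|y|/\lambda)\big).$$
By Lemma \ref{weak}, $\nu_\lambda(T_\alpha y)\leq\rank R+16\|w\|_1/\lambda$.
\end{proof}

\begin{lemma}\label{tail}
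If $y$ is simple and $t>0$, then $\mu_t(T_\alpha y)\leq C\big(\|y\|_\infty+Q_\alpha[\mu(y)](t)\big)$.
\end{lemma}

\begin{proof}
Mellin inversion for the function $1/(1+u)$ gives, for $a,b>0$,
\begin{equation}\label{mellin}
\frac{b^{1+\alpha}}{a+b}=b^\alpha-\frac12\int_\bR\frac{a^{\alpha/2+i\xi}\,b^{\alpha/2-i\xi}}{\sin\pi(\alpha/2+i\xi)}\,d\xi.
\end{equation}
We have $|\sin\pi(\alpha/2+i\xi)|^2\geq\alpha^2+\sinh^2(\pi\xi)$. So $T_\alpha$ has norm at most $C\log(e/\alpha)$ on $\M$.

Let $V$ be a partial isometry with $\rank V=\rho<\infty$. If $\|w\|_\infty\leq1$ and $\|w\|_1\leq t$, then $\int_0^t\mu(Tw)\leq\sqrt t\|w\|_2\leq t$. With Lemma \ref{weak}, this yields
$$|\tau(w^*T(V))|=|\tau(T(w)^*V)|\leq\int_0^\rho\mu(Tw)\leq t\big(1+16\log_+(\rho/t)\big).$$
The supremum of the left-hand side over these $w$ is $\int_0^t\mu(TV)$, which dominates $\int_0^t\mu(T_\alpha V)$. Combining the two bounds, we get for every partial isometry $V$, of finite rank or not,
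$$\frac1t\int_0^t\mu(T_\alpha V)\leq C\Big(1+\log_+\min\Big\{\frac{\rank V}t,\frac1\alpha\Big\}\Big)=C\big(1+Q_\alpha[\mu(V)](t)\big).$$
Using the level projections of $|y|$, write $y=\sum_j\delta_jV_j$ with partial isometries $V_j$ and $\delta_j>0$, so that $\sum_j\delta_j=\|y\|_\infty$ and $\sum_j\delta_j\mu(V_j)=\mu(y)$. The lemma follows because $z\mapsto\frac1t\int_0^t\mu(z)$ is a norm that dominates $\mu_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
First let $\alpha\leq 1$ and $d\in\D$, and let $y$ be simple with $\mu(y)\leq f$, $f$ nonincreasing. The element $y'=y1_{(f(t),\infty)}(|y|)$ has rank at most $t$. For $\lambda>H_\alpha f(t)$ we have
$$\tau\big(\Phi_\alpha(|y'|/\lambda)\big)\leq\int_0^t\Phi_\alpha(f/\lambda)\leq t.$$
So $\mu_{Ct}(T_\alpha y')\leq H_\alpha f(t)$ by Lemma \ref{head}. Since $\|y-y'\|_\infty\leq f(t)$, Lemma \ref{tail} and \eqref{hardy} give $\mu_t(T_\alpha(y-y'))\leq C\cS_\alpha f(t)$. Therefore
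\begin{equation}\label{discrete}
\mu_{Ct}(T_\alpha y)\leq C\cS_\alpha f(t).
\end{equation}

Now let $0\leq d\leq1$ and $x\in L_0$. Put $y=dx+xd$, $f=\mu(y)$, $z=xd^{1+\alpha}$ and $g=(1-d)(1+d)^{-1}$. As $x-gxg=2(1+d)^{-1}y(1+d)^{-1}$, we have
$$z-g^nzg^n=Z_n(d,y):=2\sum_{k=0}^{n-1}g^k(1+d)^{-1}y(1+d)^{-1}g^kd^{1+\alpha}.$$
By functional calculus, choose $d^{(m)}\in\D$ tending to $d$ in norm, and simple $y^{(m)}$ tending to $y$ in measure with $\mu(y^{(m)})\leq f$. Each $y^{(m)}$ is the anticommutator of $d^{(m)}$ with an element of $\M$. So the above identity and \eqref{discrete} give
$$\mu_{2Ct}\big(Z_n(d^{(m)},y^{(m)})\big)\leq2C\cS_\alpha f(t).$$
For fixed $n$, $Z_n(d^{(m)},y^{(m)})$ tends to $Z_n(d,y)$ in measure. Also $Z_n(d,y)$ tends to $z$ in measure, because $\|g^nd^{1+\alpha}\|_\infty\to0$. Hence $\mu_{2Ct}(z)\leq2C\cS_\alpha f(t)$. This extends to $\alpha>1$, since then $\mu(xd^{1+\alpha})\leq\mu(xd^2)$.

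Finally let $d\in L_0^+$, $\rho=\mu_t(d)$ and $E=1_{[0,\rho]}(d)$. As $\tau(1-E)\leq t$, we have $\rank(z-EzE)\leq2t$. If $\rho=0$, then $EzE=0$. Otherwise apply the previous case to $dE/\rho$ and $\rho ExE$, whose anticommutator is $EyE$. It gives $\mu_{2Ct}(EzE)\leq2C\rho^\alpha\cS_\alpha f(t)$, and the proof is complete.
\end{proof}

\begin{rk}
For every symmetric quasi-Banach function space $X$ on $(0,\infty)$ and every $\alpha>0$, we obtain
$$\|\mu(xd^{1+\alpha})\|_X\leq C_{\alpha,X}\|\mu(d)^\alpha\mu(dx+xd)\|_X.$$
Indeed, let $f=\mu(d)^\alpha\mu(dx+xd)$ and $\beta=\min\{\alpha,1\}$. By monotonicity and \eqref{hardy}, the right-hand side of (i) is at most $C_\alpha H_\beta f(t)$. For $0<\eps\leq 1$ we have $\Phi_\beta(v)\leq C_{\alpha,\eps}v^\eps$, whence
$$H_\beta f(t)\leq C_{\alpha,\eps}\Big(\frac1t\int_0^tf^\eps\Big)^{1/\eps}\leq C_{\alpha,\eps}\sum_{k\geq1}2^{-k/(2\eps)}f(2^{-k}t).$$
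Since $\|f(2^{-k}\,\cdot)\|_X\leq C_X^k\|f\|_X$, it suffices to take $\eps$ small.
\end{rk}

\subsection{Optimality}

All our lower bounds come from one family of Cauchy matrices. Given $0<\alpha\leq1$ and an integer $n\geq1$, put $N=2n$ and $L=\sqrt{\alpha n}$. The \emph{test pair of order $n$} consists of the $N\times N$ matrices
$$d=\operatorname{diag}(d_1,\dots,d_N),\quad d_j=e^{-j/L},\qquad x=\frac1N\Big(\frac1{d_i+d_j}\Big)_{i,j}.$$
Then $dx+xd$ is a rank one projection $\Pi$, and $e^{-2L}\leq d^\alpha\leq1$. We denote the singular values of a matrix by $\sigma_1\geq\sigma_2\geq\cdots$.

\begin{lemma}\label{test}
There is an absolute constant $A\geq1$ such that every test pair satisfies
$$\sigma_k(xd^{1+\alpha})\geq e^{-A(1+L)}/k,\qquad 1\leq k\leq n.$$
\end{lemma}

\begin{proof}
Let $G=Nxd$. By Cauchy's determinant formula and $\int_0^\infty\log\coth(u/2)\,du=\pi^2/4$,
$$\det G=2^{-N}\prod_{i<j}\tanh^2\frac{j-i}{2L}\geq2^{-N}e^{-\pi^2NL/2}\geq4^{-n}e^{-10nL}.$$
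Lemma \ref{weak} gives $\sigma_k(G)\leq4n/k$, so $\prod_{k\leq n}\sigma_k(G)\leq(4e)^n$. It follows that
\begin{equation}\label{middle}
\sigma_n(G)\geq e^{-10L}/(16e).
\end{equation}
The triangular matrix $U=(1_{j\leq i})_{i,j}$ has singular values $\big(2\sin\frac{(2k-1)\pi}{4N+2}\big)^{-1}\geq\frac N{\pi k}$. As $|G_{ij}-U_{ij}|\leq e^{-|i-j|/L}$, we have $\|G-U\|_\infty\leq1+2L$. If $\frac N{\pi k}\geq2+4L$, we get $\sigma_k(G)\geq\frac N{2\pi k}$. If not, we use \eqref{middle}. In both cases $\sigma_k(G)\geq e^{-C(1+L)}N/k$, and we conclude with $d^\alpha\geq e^{-2L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We treat $H_\alpha$ and $Q_\alpha$ separately.

Let $0<\lambda<H_\alpha f(t)$. By monotone convergence, there is a nonincreasing right continuous step function $g=\sum_jc_j1_{I_j}\leq f$, with finitely many steps $I_j\subset(0,t)$, such that $\int\Phi_\alpha(g/\lambda)>t$. Put $v_j=c_j/\lambda$ and remove the steps with $v_j<1/2$. By \eqref{phi}, the remaining ones satisfy $\sum_j|I_j|\Phi_\alpha(v_j)>t/2$.

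Let $(x^{(j)},d^{(j)})$ be the test pair of order $n_j=\lceil\Phi_\alpha(v_j)/A^2\rceil$. Its parameter satisfies $L_j\leq1+\frac1A\log(1+\sqrt{\alpha v_j})$. So \eqref{phi} gives
$$n_je^{AL_j}\leq e^A\big(1+\Phi_\alpha(v_j)\big)\big(1+\sqrt{\alpha v_j}\big)\leq e^A(1+\sqrt{v_j}+v_j)\leq5e^Av_j.$$
By Lemma \ref{test}, the first $n_j$ singular values of $c_jx^{(j)}(d^{(j)})^{1+\alpha}$ are at least $\lambda e^{-2A}/5$. Take $\M=\bigoplus_jM_{2n_j}$ with the trace $\bigoplus_j|I_j|\Tr$, and let $x=\bigoplus_jc_jx^{(j)}$ and $d=\bigoplus_jd^{(j)}$. Then $\mu(dx+xd)\leq g\leq f$. Since $\sum_j|I_j|n_j>t/(2A^2)$,
$$\mu_{t/(2A^2)}(xd^{1+\alpha})\geq\lambda e^{-2A}/5.$$

For $Q_\alpha$, take the test pair of order $n=\lceil1/\alpha\rceil$, so that $L\leq\sqrt2$. Let $y$ have the same singular vectors as $T_\alpha\Pi=xd^{1+\alpha}$, with $\sigma_k(y)=f(kt)$ for $k\leq N$. By Lemma \ref{test},
$$\|T_\alpha y\|_\infty\geq|\Tr(\Pi\,T_\alpha y)|=\Tr\big((T_\alpha\Pi)^*y\big)\geq\frac1C\sum_{k=1}^n\frac{f(kt)}k\geq\frac1CQ_\alpha f(t).$$
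Write $y=dx'+x'd$ and use the trace $t\Tr$ on $M_N$. Then $\mu(y)\leq f$ and $\mu_{t/2}(x'd^{1+\alpha})=\|T_\alpha y\|_\infty$.
\end{proof}

\subsection{Best constants in $L_p$}

For $0<\alpha\leq1$ and $0<p\leq2$, put
$$\Gamma(\alpha,p)=\Big(\frac1{p^2}\sum_{1\leq k\leq1/\alpha}k^{-p}\Big)^{1/p}.$$
For $2<p\leq\infty$ let $\Gamma(\alpha,p)=\Gamma(\alpha,p')$, where $p'$ is the conjugate exponent. For $\alpha>1$ let $\Gamma(\alpha,p)=\Gamma(1,p)$. We always have $\Gamma\geq1/2$. When $p$ is fixed and $\alpha\to0$, $\Gamma(\alpha,p)$ has order $\alpha^{1-1/p}$ if $p<1$, has order $\log(1/\alpha)$ if $p=1$ or $\infty$, and is bounded otherwise.

\begin{cor}\label{lp}
Let $\alpha>0$ and $0<r,s\leq\infty$, and define $p,q$ as in \eqref{ricard}. The best constant in \eqref{ricard}, over all semifinite algebras, is at most $C^{1+1/q}\,\Gamma(\alpha,p)$. If $\alpha\leq1$, it is at least $C^{-1-1/q}\,\Gamma(\alpha,p)$.
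\end{cor}

\begin{proof}
By Theorem \ref{main} and H\"older's inequality, the upper bound follows from
\begin{equation}\label{norm}
\|\cS_\alpha f\|_p\leq C^{1+1/p}\,\Gamma(\alpha,p)\|f\|_p
\end{equation}
for nonincreasing $f$ and $\alpha\leq 1$. We prove this first.

If $\lambda<H_\alpha f(t)$, then $t<\int_0^t\Phi_\alpha(f/\lambda)$. The set where $f\leq\lambda/2$ contributes at most $t/2$ to this integral. Thus
\begin{equation}\label{level}
\lambda<H_\alpha f(t)\quad\Longrightarrow\quad t\leq2\int_{\{f>\lambda/2\}}\Phi_\alpha(f/\lambda).
\end{equation}
Let $p\leq2$. Integrating in $\lambda$ gives $\|H_\alpha f\|_p^p\leq2J\|f\|_p^p$, where
$$J=p\int_{1/2}^\infty\Phi_\alpha(v)\frac{dv}{v^{p+1}}\leq p\int_{1/2}^{1/\alpha}\frac{dv}{v^p}+p\,\alpha^{p-1}\int_1^\infty(1+\log v)^2\frac{dv}{v^{p+1}}.$$
Put $\Sigma=\sum_{k\leq1/\alpha}k^{-p}$, so that $\alpha^{p-1}\leq2\Sigma$. The first term is at most $2p\Sigma$ and the second is at most $10\alpha^{p-1}/p^2$. Hence $J\leq36\,\Gamma(\alpha,p)^p$. For $p>2$, \eqref{hardy} and Hardy's inequality give $\|H_\alpha f\|_p\leq2\|f\|_p$.

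For $p\leq1$, the bound $Q_\alpha f(t)\leq\sum_{k\geq0}f(2^kt)$ gives $\|Q_\alpha f\|_p^p\leq2\|f\|_p^p$. For $p\geq1$, Minkowski's inequality gives $\|Q_\alpha f\|_p\leq\omega\|f\|_p$ with $\omega=\min\{p,\log(1/\alpha)\}$. We have $\omega\leq C\Gamma(\alpha,p)$. This is clear if $p\leq2$. If $p>2$, it follows from $\omega^{1/p}\leq2$ and
$$\sum_{k\leq1/\alpha}k^{-p'}\geq\int_1^{e^\omega}u^{-p'}du\geq e^{-2}\omega.$$
This proves \eqref{norm}.

For the lower bound, let $\ell=\lfloor1/\alpha\rfloor$. As $s\geq p$, we have $(2\ell)^{\alpha/s}\leq e^{2/p}$. Suppose first that $p\leq2$. Take the test pair of order $n=m\ell$ with $m=\lceil4/p^2\rceil$. Then $L\leq3/p$ and $\|d\|_s^\alpha\leq e^{2/p}m^{\alpha/s}$. Let $\beta\in\{1,2\}$. Grouping the indices in blocks of length $m$ and using $q\leq p$, we get
\begin{equation}\label{blocks}
\frac{\|(k^{-\beta})_{k\leq n}\|_q}{\|d\|_s^\alpha}\geq e^{-2/p}m^{1/p-\beta}\|(k^{-\beta})_{k\leq\ell}\|_p\geq C^{-1/p}\Big(\frac1{p^2}\sum_{k\leq\ell}k^{-\beta p}\Big)^{1/p}.
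\end{equation}
Since $\|\Pi\|_p=1$, Lemma \ref{test} and the case $\beta=1$ give the result.

If $p>2$, take $n=\ell$, so that $L\leq1$ and $\|d\|_s^\alpha\leq e$. By duality, $T_\alpha$ has the same norm on the Schatten classes of indices $p$ and $p'$. Testing on $\Pi$ shows that this norm is at least $\Gamma(\alpha,p)/C$. We conclude because $\|\cdot\|_q\geq\|\cdot\|_p$ on matrices.
\end{proof}

Optimizing in $\alpha$ gives the endpoint form of the H\"older estimates of \cite{PR,R3}.

\begin{cor}\label{log}
Let $0<r,s\leq\infty$ and $\frac1p=\frac1s+\frac1r$. For $d\in L_s^+$ and $x\in L_r$ with $y=dx+xd\neq0$,
$$\|xd\|_p\leq C^{1+1/p}\,\Gamma(1/\Lambda,p)\|y\|_p,\qquad\text{where }\ \Lambda=\log\Big(e+\frac{\|d\|_s\|x\|_r}{\|y\|_p}\Big).$$
In particular, $\|xd\|_p\leq C_p\Lambda^{1/p-1}\|y\|_p$ if $p<1$, and $\|xd\|_1\leq C\log(e\Lambda)\|y\|_1$ if $p=1$. Both orders of growth in $\Lambda$ are optimal.
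\end{cor}

\begin{proof}
Take $\alpha=1/\Lambda$. Fix $t$ with $\rho=\mu_t(d)>0$ and let $E=1_{[0,e^{-\Lambda}\rho]}(d)$. Then $xd=xdE+xd^{1+\alpha}b$, where $b=d^{-\alpha}(1-E)$ has norm at most $e\rho^{-\alpha}$. By Theorem \ref{main},
\begin{equation}\label{logpoint}
\mu_{(K+1)t}(xd)\leq e^{-\Lambda}\mu_t(d)\mu_t(x)+eK\cS_\alpha[\mu(y)](t).
\end{equation}
This is also true if $\rho=0$, as the left-hand side then vanishes. Now use \eqref{norm} and $e^{-\Lambda}\|d\|_s\|x\|_r\leq\|y\|_p$.

For optimality, take the test pair of order $n$ with $\alpha=1/n$. It has $\|y\|_p=1$ and $\|d\|_s\|x\|_r\leq(2n)^{1/p}e^{2n}$, so $\Lambda\leq C_pn$. By Lemma \ref{test}, $\|xd\|_p\geq C^{-1}(\sum_{k\leq n}k^{-p})^{1/p}$.
\end{proof}

\subsection{Applications to the Mazur maps}

Fix $0<\alpha\leq1$ and let $M(x)=x|x|^\alpha$. This is $M_{p,q}$ when $p/q=1+\alpha$. The multipliers attached to $M$ are symmetric, and a cancellation moves the critical exponent from $1$ to $1/2$.

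\begin{thm}\label{maz}
There is an absolute constant $K$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For all $x,y\in L_0$ and $t>0$,
$$\mu_{Kt}\big(M(x)-M(y)\big)\leq K\max\{\mu_t(x),\mu_t(y)\}^\alpha\,\Big(H_\alpha\big[\mu(x-y)^{1/2}\big](t)\Big)^2.$$
\item Let $0<p\leq1$ and $q=p/(1+\alpha)$. The best constant $D$, over all semifinite algebras, in
$$\|M(x)-M(y)\|_q\leq D\max\{\|x\|_p,\|y\|_p\}^\alpha\|x-y\|_p$$
satisfies $K^{-1/p}\,\Gamma(\alpha,2p)^2\leq D\leq K^{1/p}\,\Gamma(\alpha,2p)^2$.
\end{enumerate}
\end{thm}

So when $p$ is fixed and $\alpha\to0$, $D$ is bounded if $p>1/2$, has order $\log^2(1/\alpha)$ if $p=1/2$, and has order $\alpha^{2-1/p}$ if $p<1/2$.

As in \cite{R3}, we subtract $a^\alpha+b^\alpha$ from the symbols. For $a,b>0$,
\begin{equation}\label{symbols}
\frac{a^{1+\alpha}\pm b^{1+\alpha}}{a\pm b}=a^\alpha+b^\alpha-\int_\bR a^{\alpha/2+i\xi}\,b^{\alpha/2-i\xi}\,k_\pm(\xi)\,d\xi,
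\end{equation}
where
$$k_+(\xi)=\frac{\sin\frac{\pi\alpha}2\,\cosh\pi\xi}{\sin^2\frac{\pi\alpha}2+\sinh^2\pi\xi},\qquad k_-(\xi)=\frac{\sin\frac{\pi\alpha}2\,\cos\frac{\pi\alpha}2}{\sin^2\frac{\pi\alpha}2+\sinh^2\pi\xi}.$$
With the plus sign, this is \eqref{mellin} symmetrized. With the minus sign and $a/b=e^{2\theta}$, it is the Poisson formula on the unit strip, at the point $\alpha$, for the harmonic function $\gamma+iu\mapsto e^{iu\theta}\sinh((1-\gamma)\theta)/\sinh\theta$. We have $0\leq k_-\leq k_+$ and $\int k_+=1$. Looking separately at $|\xi|\leq1$ and $|\xi|\geq1$, we find
\begin{equation}\label{kernel}
\frac1C\,\frac{\alpha e^{-\pi|\xi|}}{\alpha^2+\xi^2}\leq k_+(\xi)\leq C\,\frac{\alpha e^{-2|\xi|}}{\alpha^2+\xi^2}.
\end{equation}
For $a,b\in\D$, define two contractions on $\M$ by
$$P_\pm(y)=\int_\bR a^{\alpha/2+i\xi}\,y\,b^{\alpha/2-i\xi}\,k_\pm(\xi)\,d\xi.$$
The following analogue of Lemma \ref{head} uses piecewise polynomial approximation, in the spirit of Birman and Solomyak \cite{BS}.

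\begin{lemma}\label{taylor}
If $y$ is simple and $\lambda>0$, then $\nu_\lambda(P_\pm y)\leq C\,\tau\big(\Phi_\alpha(\sqrt{|y|/\lambda})\big)$.
\end{lemma}

\begin{proof}
Let $V$ be a partial isometry of finite rank and let $v>0$. It suffices to find a decomposition
\begin{equation}\label{split}
P_\pm V=R+w,\qquad\rank R+v\|w\|_1\leq C\Phi_\alpha(\sqrt v)\rank V.
\end{equation}
Indeed, one then sums over the pieces of $y$ as in Lemma \ref{head} and applies Markov's inequality to the $L_1$ part.

The entire function $F(\zeta)=a^{\alpha/2+i\zeta}Vb^{\alpha/2-i\zeta}$ satisfies $\|F(\zeta)\|_1\leq\rank V$ for $|\operatorname{Im}\zeta|\leq\alpha/2$. For $j\in\bZ$, let $I_j$ be the interval of length $\alpha/2$ centered at $\xi_j=j\alpha/2$. Put
$$\kappa_j=\int_{I_j}k_+,\qquad l_j=\lfloor\log_2(1+v\kappa_j)\rfloor.$$
Only finitely many $l_j$ are nonzero. Let $F_j$ be the sum of the first $l_j$ terms of the Taylor series of $F$ at $\xi_j$. Cauchy's estimates give $\|F-F_j\|_1\leq2^{1-l_j}\rank V$ on $I_j$. Moreover $\int_{I_j}F_jk_\pm$ has the form $\sum_{0\leq l<l_j}(\log a)^lF(\xi_j)h_l$ with $h_l\in\M$, so its rank is at most $l_j\rank V$. With $R=\sum_j\int_{I_j}F_jk_\pm$, we obtain
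$$\rank R+v\|w\|_1\leq\sum_j\Big(l_j+\frac{4v\kappa_j}{1+v\kappa_j}\Big)\rank V\leq6\sum_j\log(1+v\kappa_j)\rank V.$$
By \eqref{kernel}, $\kappa_j\leq C(1+|j|)^{-2}e^{-\alpha(1+|j|)}$. So the last sum is at most $CI$, where
$$I=\int_0^\infty\log(1+vu^{-2}e^{-\alpha u})\,du.$$
If $\alpha^2v\leq1$, then $I\leq\pi\sqrt v\leq3\pi\Phi_\alpha(\sqrt v)$ by \eqref{phi}. If $\alpha^2v>1$, a change of variable gives
$$I\leq\frac1\alpha\int_0^\infty\big(\log(1+u^{-2})+\log(1+\alpha^2ve^{-u})\big)du\leq\frac C\alpha\log^2(e\alpha^2v)\leq C\Phi_\alpha(\sqrt v).$$
This proves \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maz}]
(i) Let $\delta\in\M$ be simple with $\mu(\delta)\leq f$. Cut it at the level $f(t)$, as in the proof of \eqref{discrete}. Apply Lemma \ref{taylor} to the large part, and contractivity and \eqref{hardy} to the rest. We get
\begin{equation}\label{poisson}
\mu_{Ct}(P_\pm\delta)\leq10\big(H_\alpha[\sqrt f](t)\big)^2.
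\end{equation}
This extends to all $\delta\in\M$ with $\mu(\delta)\leq f$, as they are norm limits of simple elements with smaller singular values.

Replacing $x$ by $\left[\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right]$ in $(M_2(\M),\frac12\Tr\otimes\tau)$, and likewise $y$, we may assume that $x$ and $y$ are selfadjoint. If $\mu_t(x)=\mu_t(y)=0$, then $M(x)-M(y)$ has rank at most $2t$. So by homogeneity we assume $\max\{\mu_t(x),\mu_t(y)\}=1$. Put
$$E_1=1_{[-1,1]}(x),\quad E_2=1_{[-1,1]}(y),\quad a=xE_1,\quad b=yE_2,\quad w=E_1E_2.$$
Up to an element of rank at most $2t$, $M(x)-M(y)$ equals $M(a)w-wM(b)$. Also $\delta=aw-wb$ equals $E_1(x-y)E_2$. It is therefore enough to show that
\begin{equation}\label{comm}
\mu_{Ct}\big(M(a)w-wM(b)\big)\leq C\Big(H_\alpha\big[\mu(aw-wb)^{1/2}\big](t)\Big)^2
\end{equation}
for all selfadjoint contractions $a,b$ and all $w\in\M$.

For bounded $f$, dominated convergence shows that $H_\alpha[\sqrt{f+\eps}](t)\to H_\alpha[\sqrt f](t)$ as $\eps\to0$. So by norm approximation we may assume $|a|,|b|\in\D$. Split $\delta=aw-wb$ into four corners $\delta'$, according to the signs of $a$ on the left and of $b$ on the right. By \eqref{symbols}, the corresponding corner of $M(a)w-wM(b)$ is
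$$|a|^\alpha\delta'+\delta'|b|^\alpha-P_\pm(\delta').$$
Here $P_\pm$ is built from $|a|$ and $|b|$, and we take $P_-$ exactly when the two signs agree. Now \eqref{comm} follows from \eqref{poisson} and \eqref{hardy}.

(ii) The upper bound follows from (i), H\"older's inequality, and \eqref{norm} with exponent $2p$.

For the lower bound, take the test pair $(x,d)$ of order $n=m\ell$ used in \eqref{blocks}, with $s=p$. As $p\leq1$, we have $n\geq4$ and $1\leq L\leq3/p$. The matrix $x$ is selfadjoint, so $M(e^{i\eps x}de^{i\eps x})=e^{i\eps x}d^{1+\alpha}e^{i\eps x}$ for real $\eps$. Differentiating at $\eps=0$ gives
$$\|z\|_q\leq D\|d\|_p^\alpha,\qquad z=xd^{1+\alpha}+d^{1+\alpha}x.$$
By \eqref{symbols}, $Nz+d^{\alpha/2}Wd^{\alpha/2}$ has rank at most $2$, where $W_{jl}=\int_\bR e^{i(l-j)\xi/L}k_+(\xi)\,d\xi$. The matrix $W$ is positive. For $c\in\bC^N$, put $\hat c(\theta)=\sum_lc_le^{il\theta}$. With $\eta=\alpha/L=L/n$, \eqref{kernel} gives
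$$\langle Wc,c\rangle=L\int_\bR|\hat c(\theta)|^2k_+(L\theta)\,d\theta\geq\frac{e^{-\pi^2L}}C\int_{-\pi}^\pi|\hat c(\theta)|^2\frac\eta{\eta^2+\theta^2}\,\frac{d\theta}{2\pi}.$$
The form $\int_{-\pi}^\pi|\hat c|^2|1-e^{i\theta}|^2\frac{d\theta}{2\pi}$ is that of the discrete Dirichlet Laplacian, whose eigenvalues are $4\sin^2\frac{k\pi}{2N+2}$, $1\leq k\leq N$. So there is a subspace of dimension $k$ whose unit vectors satisfy $\int_{-\pi}^\pi|\hat c|^2\theta^2\frac{d\theta}{2\pi}\leq Ck^2/n^2$. Jensen's inequality and the min-max principle yield
$$\sigma_k(W)\geq\frac{e^{-\pi^2L}}C\,\frac{nL}{L^2+k^2}\geq\frac{ne^{-CL}}{k^2},\qquad1\leq k\leq N.$$
Hence $\sigma_k(z)\geq e^{-2L}\sigma_{k+2}(W)/N\geq C^{-1/p}k^{-2}$ for $k\leq n$. We conclude by \eqref{blocks} with $\beta=2$.
\end{proof}

\subsection{Extension to type III}

The upper bounds in Corollaries \ref{lp} and \ref{log} and in Theorem \ref{maz} (ii) hold for the Haagerup spaces of any von Neumann algebra $\M$. As in \cite{R2}, we pass through the semifinite crossed product $\mathcal R$. The space $L_p(\M)$ sits in $L_0(\mathcal R)$, and its elements satisfy $\mu_t(x)=t^{-1/p}\|x\|_p$ by \cite[Lemma 4.8]{FK}.

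Let $f(u)=u^{-1/p}$ and $\alpha\leq1$. If $p\leq2$, the integral in \eqref{level} equals $J\lambda^{-p}$, so $H_\alpha f(1)\leq(2J)^{1/p}$. If $p>2$, then $H_\alpha f(1)\leq2$ by \eqref{hardy}. In all cases $Q_\alpha f(1)\leq\min\{p,\log(1/\alpha)\}$. The estimates in the proof of Corollary \ref{lp} then give
$$\cS_\alpha f(1)\leq C^{1+1/p}\,\Gamma(\alpha,p).$$
The three bounds follow by applying Theorem \ref{main} (i), inequality \eqref{logpoint} and Theorem \ref{maz} (i) in $\mathcal R$ at $t=1$.

\end{document}
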